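\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\NBG}{\mathsf{NBG}}
\newcommand{\MK}{\mathsf{MK}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ON}{\operatorname{ON}}
\newcommand{\DET}{\text{-DET}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\B}{\mathfrak{B}}

\title{Determinacy Separations for Class Games at Every Borel Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every countable $\alpha\geq1$, we show that $\Sigma^0_\alpha$ determinacy for proper class games yields a model of $\NBG$, with the same sets, in which $\Delta^0_\alpha$ determinacy holds and $\Sigma^0_\alpha$ determinacy fails. The case $\alpha=1$ is the separation of clopen from open determinacy due to Hachtman and Sato. We likewise separate $\Delta^0_\alpha$ determinacy from all the levels below it. From $\Sigma^0_4$ upwards, our models can be made to satisfy Morse-Kelley set theory. We also prove Hachtman's conjecture on the exact strength of Borel determinacy for class games.
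\end{abstract}

\maketitle

\section{Introduction}

A recurring question about infinite games is whether a larger class of payoffs gives a stronger determinacy principle. For games on $\om$, the first step gives nothing: Steel \cite{St} showed that open and clopen determinacy are equivalent. Schweber \cite{Sc} found that they differ for games on the reals. Gitman and Hamkins \cite{GH} asked what happens for games with a proper class of moves, over von Neumann-Bernays-G\"odel set theory $\NBG$. Hachtman \cite{Ha} showed that clopen determinacy does not imply open determinacy there, assuming a wellfounded model of $\ZF^-$ with an inaccessible. Sato \cite{Sa} improved this to a separation in consistency strength, and also separated the parameter-free determinacy principles for differences of open classes.

Higher up, Hachtman \cite{Ha} showed that Morse-Kelley set theory $\MK$ does not prove $\Sigma^0_4$ class determinacy, and he compared different $\Sigma^0_\alpha$ levels over $\MK$. We know of no earlier separation of $\Sigma^0_\alpha$ from $\Delta^0_\alpha$ class determinacy for $\alpha>1$.

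Our main result gives this separation at every level. Below, $\Gamma\DET$ is determinacy for class games with payoff in $\Gamma$. For $\alpha\geq2$, $\Lambda_\alpha$ consists of the finite Boolean combinations of $\Sigma^0_\beta$ classes with $\beta<\alpha$. A \emph{coded model} has all sets as its sets, and the sections of a single class as its classes.

\begin{Theorem}[$\NBG$]\label{thm:main}
Let $1\leq\alpha<\om_1$, and let $Z$ be a class.
\begin{enumerate}
\item If $\Sigma^0_\alpha\DET$ holds, then $Z$ belongs to a coded model of $\NBG+\Delta^0_\alpha\DET+\neg\Sigma^0_\alpha\DET$.
\item If $\alpha\geq2$ and $\Delta^0_\alpha\DET$ holds, then $Z$ belongs to a coded model of $\NBG+\Lambda_\alpha\DET+\neg\Delta^0_\alpha\DET$.
\end{enumerate}
\end{Theorem}

Thus every step of the Borel hierarchy raises the consistency strength of class determinacy. No large cardinal hypothesis is needed for the separations (Corollary~\ref{cor:shrink}). From the level at which Hachtman found determinacy to be unprovable in $\MK$, they also survive the addition of full comprehension.

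\begin{Theorem}[$\NBG$]\label{thm:MK}
The model in Theorem~\ref{thm:main} can be taken to satisfy $\MK$, in part (1) if $\alpha\geq4$, and in part (2) if $\alpha\geq5$.
\end{Theorem}

In the final section we prove the conjecture that closes \cite{Ha}. It was proposed as a theorem of $\MK$, but $\NBG$ suffices.

\begin{Theorem}[$\NBG$]\label{thm:conj}
All Borel class games are determined if and only if, for every class $A$ and countable ordinal $\alpha$, there is a class coding a wellfounded model $L_\Theta[A]\models\ZF^-+{}$``$V_{\ON+\alpha}$ exists.''
\end{Theorem}

We borrow two classical techniques. The comparison games of \S\ref{sec:opt} come from Moschovakis's periodicity theorems \cite[Chapter 6]{Mo}, and the model of \S\ref{sec:NBG} is an analogue of the hyperarithmetic sets. The games of \S\S\ref{sec:MK}--\ref{sec:conj}, in which the players build models and compare them, descend from those of Friedman \cite{Fr} and Martin \cite{MaBook}. See \cite{We,HaCal,AK} for their use in calibrating games on $\om$. The reader needs only basic descriptive set theory and, in \S\ref{sec:conj}, Condensation for the $J$-hierarchy.

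\section{Background and definitions}

\subsection{Borel class games}

We work in $\NBG$, which includes global choice, and fix a wellorder $\lhd$ of $V$ of type $\ON$. A formula is \emph{elementary} if it has no class quantifiers; class parameters are allowed. In the game with payoff $P\subseteq V^\om$, Players I and II alternately play sets, and I wins if the resulting sequence is in $P$. Strategies are class functions. We insert dummy moves without comment. Since every play is a set, \emph{being a winning strategy is an elementary property}.

A \emph{labelling} is a class function $F:V^{<\om}\to\om$. Put $F^*(x)=\la F(x\rst n)\ra_{n\in\om}$. A class $P\subseteq V^\om$ is $\Sigma^0_\alpha$ if $P=(F^*)^{-1}[B]$ for some labelling $F$ and some $\Sigma^0_\alpha$ set $B\subseteq\om^\om$. We define $\Lambda_\alpha$ in the same way. A class is $\Delta^0_\alpha$ if it and its complement are $\Sigma^0_\alpha$.

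This is the usual hierarchy generated from the open classes. Indeed, given countably many open classes, we can label $s$ with the set of $k<|s|$ such that all extensions of $s$ lie in the $k$th class. So the usual closure properties hold. We identify $V\times V^\om$ and $V^\om\times V^\om$ with $V^\om$.

A \emph{family} of games $\la G_v\ra_{v\in V}$ with payoffs $P_v$ is said to be in $\Gamma$ if $\{\la v\ra^\frown x\mid x\in P_v\}$ is. A \emph{solution} of the family consists of a class $W$, the \emph{winner class}, and a class $\la\sigma_v\ra_{v\in V}$ of strategies, such that $\sigma_v$ wins $G_v$ for I if $v\in W$, and for II otherwise.

An index for $B$ in a universal set can be written into the labels. Hence there is one $\Sigma^0_\alpha$ set $U$ such that every $\Sigma^0_\alpha$ class has the form $(F^*)^{-1}[U]$. Similarly, countably many sets $U_j$ suffice for $\Lambda_\alpha$. For the same reason, a family given by a class of pairs $(F_v,B_v)$ is $\Sigma^0_\alpha$ if every $B_v$ is $\Sigma^0_\alpha$, and is $\Delta^0_\alpha$ if every $B_v$ is $\Lambda_\alpha$.

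To treat both parts of our theorems together, we use the following notation.
\[
\begin{array}{l|ccc}
&\Gamma^-&\Gamma&\Gamma^+\\ \hline
\text{Case (1)}&\Delta^0_\alpha&\Sigma^0_\alpha&\Sigma^0_\alpha\\
\text{Case (2)}&\Lambda_\alpha&\Lambda_\alpha&\Delta^0_\alpha
\end{array}
\]
In each case we assume $\Gamma^+\DET$ and seek a model of $\Gamma^-\DET+\neg\Gamma^+\DET$.

\subsection{Coded models}

A class $K$ \emph{codes} the collection of its sections $K_e=\{v\mid(e,v)\in K\}$. Elementary statements are absolute between the universe and any coded model. In particular, a solution of a family in the sense of such a model is a true solution. By considering $\{e\mid e\notin K_e\}$, we see that no coded model of $\NBG$ contains its own code.

We use the theorem of Gitman and Hamkins \cite{GH} that $\Delta^0_1\DET$ implies the existence of a truth predicate for $(V,{\in},Z)$, for every class $Z$. This predicate is unique. Under our hypotheses, then, satisfaction in a coded model is expressible, and a theory with a coded model is consistent.

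\subsection{Scales}

We need the following form of the familiar scale property.

\begin{Lemma}\label{lem:scale}
Let $P$ be in $\Gamma$. There are functions $\varphi_n:V^\om\to\ON\cup\{\infty\}$, for $n\in\om$, such that:
\begin{enumerate}
\item[(a)] $\varphi_n(x)<\infty$ iff $x\in P$.
\item[(b)] If $u_n\to x$, and for all large $n$ we have $u_n\in P$ and $\varphi_n(u_{n+1})\leq\varphi_n(u_n)$, then $x\in P$.
\item[(c)] The relation $\{(n,x,y)\mid\varphi_n(y)<\varphi_n(x)\}$ is in $\Gamma$. It is in $\Gamma^-$ if $P$ is.
\end{enumerate}
The labellings witnessing (c) are elementary in those given for $P$.
\end{Lemma}

\begin{proof}
Write $P=(F^*)^{-1}[B]$. We define the norms on $\om^\om$ and compose with $F^*$. The set $B$ is a Boolean combination of $\Sigma^0_\beta$ sets $B^1,\dots,B^l$. In Case (1) we take $\beta=\alpha$, $l=1$ and $B^1=B$; in Case (2), $\beta<\alpha$.

Fix Borel codes for the $B^j$. Each union $E$ occurring in these codes is presented as $\bigcup_kE_k$, where each $E_k$ is clopen or is the complement of a union of lower rank. Let $g_E(z)$ be the least $k$ with $z\in E_k$, or $\om$ if there is none. List the unions below the top nodes as $E^0,E^1,\dots$, padding with empty ones if necessary. For $z\in B$, let $\varphi_n(z)$ be the lexicographic rank of
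\[
\la g_{B^1}(z),\dots,g_{B^l}(z),g_{E^0}(z),\dots,g_{E^n}(z)\ra.
\]
For $z\notin B$, let $\varphi_n(z)=\infty$.

In (b), let $z_n=F^*(u_n)$ and $z=F^*(x)$. For each $k$, the sequence $\varphi_k(z_n)$ is eventually nonincreasing. So each $g_E(z_n)$ is eventually constant. By induction on the codes, the truth value of $z_n\in E$ converges to that of $z\in E$. Hence $z\in B$.

For (c), the sets $B^j_k$ and the level sets of the $g_{E^i}$ are $\Delta^0_\beta$. So $g_{B^j}(z)<g_{B^j}(z')$ is $\Sigma^0_\beta$. The lexicographic comparison of the \emph{tails} $\la g_{E^0},\dots,g_{E^n}\ra$ is $\Delta^0_\beta$, uniformly in $n$. This settles Case (2).

In Case (1), $\varphi_n(z)<\varphi_n(z')$ holds iff either $g_B(z)<g_B(z')$, or $g_B(z)=g_B(z')=k$ for some $k<\om$ and $z$ has the smaller tail. This is $\Sigma^0_\alpha$, and similarly so is ``$z\in B$ and $\varphi_n(z)\leq\varphi_n(z')$.'' Finally, $\varphi_n(x)\leq\varphi_n(y)$ holds iff $y\notin P$, or $x\in P$ and $\varphi_n(x)\leq\varphi_n(y)$. This is $\Sigma^0_\alpha$ when $P$ is $\Delta^0_\alpha$.
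\end{proof}

\section{Optimal strategies}\label{sec:opt}

The first obstacle is that $\NBG$ cannot collect the games won by I into a class, since winning is expressed with a class quantifier. We get around this by finding one strategy that wins whenever any strategy does.

Fix $P$ in $\Gamma$, with norms as in Lemma~\ref{lem:scale}. For a position $s$ of length $2n$ and sets $a,b$, the game $H(s,a,b)$ is played by Challenger and Defender. They build plays $x\supseteq s^\frown\la a\ra$ and $y\supseteq s^\frown\la b\ra$, moving as follows for $k=2n+1,2n+3,\dots$:
\[
\begin{array}{l|cccc}
\text{Challenger}&x(k)&&y(k+1)&\\ \hline
\text{Defender}&&y(k)&&x(k+1)
\end{array}
\]
Challenger wins iff $\varphi_n(y)<\varphi_n(x)$. These games form a $\Gamma$ family, with Challenger as the first player.

\begin{Lemma}\label{lem:descent}
Fix $s$. No class assigns to every $a$ a set $b(a)$ and a winning strategy for Challenger in $H(s,a,b(a))$.
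\end{Lemma}

\begin{proof}
Suppose otherwise. Let $a_0=\emptyset$ and $a_{i+1}=b(a_i)$, and let $\rho_i$ be the given strategy in $H(s,a_i,a_{i+1})$. We build plays $u_i\supseteq s^\frown\la a_i\ra$ so that each pair $(u_i,u_{i+1})$ is a run according to $\rho_i$.

At an odd coordinate $k$, each $\rho_i$ supplies $u_i(k)$. Each $\rho_i$ then receives $u_{i+1}(k)$ as Defender's reply, and supplies $u_{i+1}(k+1)$. Put $u_0(k+1)=\emptyset$, and give $u_i(k+1)$ to $\rho_i$ as Defender's next move. This is an elementary recursion on $k$ whose stages are sets. It yields $\varphi_n(u_{i+1})<\varphi_n(u_i)$ for all $i$, which is impossible.
\end{proof}

\begin{Lemma}\label{lem:optimal}
Let $\pi$ be a strategy for I. Suppose some class assigns to all $s,b$ a winning strategy for Defender in $H(s,\pi(s),b)$. Then $\pi$ wins from every position of even length from which I has a winning strategy.
\end{Lemma}

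\begin{proof}
Let $\sigma$ win from $s$, where $|s|=2m$, and let $x$ be played from $s$ according to $\pi$. We build plays $u_n$, for $n\geq m$, with $u_n\rst2n=x\rst2n$. The play $u_m$ will follow $\sigma$. The pair $(u_{n+1},u_n)$ will be a run of $H(x\rst2n,x(2n),u_n(2n))$ according to Defender's assigned strategy $\tau_n$.

At coordinate $2j$, the strategy $\sigma$ supplies $u_m(2j)$. Then $\tau_m,\dots,\tau_{j-1}$ supply $u_{m+1}(2j),\dots,u_j(2j)$ in turn. This determines $\tau_j$. At coordinate $2j+1$, we have $u_{j+1}(2j+1)=x(2j+1)$. Then $\tau_j,\dots,\tau_m$ supply $u_j(2j+1),\dots,u_m(2j+1)$ in turn.

Now $u_m\in P$, and $\varphi_n(u_{n+1})\leq\varphi_n(u_n)$ for $n\geq m$. So every $u_n$ is in $P$, and Lemma~\ref{lem:scale}(b) gives $x\in P$.
\end{proof}

\begin{Theorem}\label{thm:solution}
$\Delta^0_\alpha\DET$ implies that every $\Delta^0_\alpha$ family has a solution. $\Sigma^0_\alpha\DET$ implies that every $\Sigma^0_\alpha$ family has a solution.
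\end{Theorem}

\begin{proof}
For a $\Delta^0_\alpha$ family, let one player name $v$ and the other choose a side, after which they play $G_v$. This game is $\Delta^0_\alpha$. A winning strategy for the first player would win both sides of some $G_v$. So the second player has a winning strategy, and it gives a solution.

For a $\Sigma^0_\alpha$ family, let $P=\{\la v,w\ra^\frown x\mid w\in V,\ x\in P_v\}$. Consider the game in which Challenger names $s$, Defender names $a$, Challenger names $b$, and they then play $H(s,a,b)$. It is $\Sigma^0_\alpha$ for Challenger, who has no winning strategy by Lemma~\ref{lem:descent}. So Defender has one. Let $\pi(s)$ be its reply to $s$. Then $\pi$ satisfies the hypothesis of Lemma~\ref{lem:optimal}.

The class $W=\{v\mid\pi\text{ wins from }\la v,\emptyset\ra\}$ exists by elementary comprehension. For $v\notin W$, Player I has no winning strategy in $G_v$. So I has no winning strategy in the $\Sigma^0_\alpha$ game in which I must name some $v\notin W$ and then win $G_v$. A winning strategy for II in that game supplies the rest of the solution.
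\end{proof}

The second assertion fails for games on $\om$, where open determinacy does not imply $\Pi^1_1$-Comprehension. The step that breaks down is the definition of $W$. For $\alpha=1$, compare Sato's analysis of open determinacy by inductive dichotomy \cite{Sa}.

The next lemma lets us verify determinacy in a model by looking only at winner classes.

\begin{Lemma}\label{lem:criterion}
Assume $\Gamma^+\DET$. Let $\M$ be a coded model of $\NBG$ containing the winner class of every family that is $\Gamma^-$ in $\M$. Then $\M\models\Gamma^-\DET$.
\end{Lemma}

\begin{proof}
Let $P$ be $\Gamma^-$ in $\M$. As $\Gamma^-$ is closed under complements, we may suppose that I has a winning strategy in the universe. The family $H(s,a,b)$ is $\Gamma^-$ in $\M$. It has a solution by Theorem~\ref{thm:solution}, and its winner class is in $\M$.

By Lemma~\ref{lem:descent}, for every $s$ there is an $a$ such that Defender wins $H(s,a,b)$ for all $b$. Let $\pi(s)$ be the least such $a$ in a global wellorder belonging to $\M$. Then $\pi\in\M$, and $\pi$ is winning by Lemma~\ref{lem:optimal}.
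\end{proof}

\section{Separation results in $\NBG$}\label{sec:NBG}

Our model will consist of the classes for which both membership and nonmembership can be established by winning a $\Gamma$ game.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the truth predicate for $(V,{\in},Z,\lhd)$. The classes definable according to $T$ form a model $\mathcal D$ of $\NBG$, with a code elementary in $T$. Call a class \emph{positive} if it is the winner class of a $\Gamma$ family with a labelling in $\mathcal D$. Let
\[
\M=\{W\mid W\text{ and }V\setminus W\text{ are positive}\}.
\]
All $\Gamma^+$ families have solutions by Theorem~\ref{thm:solution}, so we may choose strategies uniformly throughout.

\begin{Claim}\label{cl:NBG}
$\mathcal D\subseteq\M$, and $\M\models\NBG$.
\end{Claim}

\begin{proof}
Classes in $\mathcal D$ are positive, by games that are decided before the first move. Positive classes are closed under preimages by functions in $\mathcal D$. They are closed under union and existential quantification: let I begin by choosing a disjunct or a witness. They are closed under intersection and universal quantification: let II make the choice. Elementary comprehension in $\M$ follows by induction on formulas. Replacement is inherited from the universe, and $\lhd\in\M$.
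\end{proof}

\begin{Claim}\label{cl:subst}
The winner class of a $\Gamma$ family with a labelling in $\M$ is positive.
\end{Claim}

\begin{proof}
Let $\la G_v\ra$ be given by $F\in\M$ and $B\in\Gamma$. The graph of $F$ is the winner class of a $\Gamma$ family $\la E_{t,k}\ra$ with a labelling in $\mathcal D$.

The game $G'_v$ proceeds like $G_v$, except that I must announce a label $k$ for each initial segment $t$ of $\la v\ra^\frown x$ as it appears. Player II either accepts or objects. After an objection, they abandon $G_v$ and play $E_{t,k}$, whose winner wins $G'_v$. If II never objects, then I wins iff the sequence of announced labels is in $B$.

The family $\la G'_v\ra$ has a labelling in $\mathcal D$. It is in $\Gamma$ provided $\Gamma\neq\Sigma^0_1$. For $\Gamma=\Sigma^0_1$, we also let I win as soon as every extension of the accepted labels lies in $B$; the payoff is then open.

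If I wins $G_v$, then I wins $G'_v$ by announcing the true labels. If II wins $G_v$, then II wins $G'_v$ by accepting the true labels and objecting to the first false one. So the two families have the same winner class.
\end{proof}

Let $K$ be the winner class of the family which, at index $((e,B),v)$, plays the $v$th game given by $B\in\Gamma$ and the labelling with index $e$ in $\mathcal D$. At other indices, let II win. This family is in $\Gamma^+$, with labellings elementary in $T$, so $K$ exists. Its sections are exactly the positive classes. Hence $\M$ has a code elementary in $K$.

Apply Claim~\ref{cl:subst} to a family that is $\Gamma^-$ in $\M$, and to the family with the roles of the players exchanged. This shows that its winner class is in $\M$. So $\M\models\Gamma^-\DET$, by Lemma~\ref{lem:criterion}.

Suppose $\M\models\Gamma^+\DET$. Then $\M$ satisfies clopen determinacy, so $T\in\M$. Theorem~\ref{thm:solution}, applied in $\M$, gives $K\in\M$. But then $\M$ contains its own code, a contradiction.
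\end{proof}

\section{Separation results in Morse-Kelley set theory}\label{sec:MK}

For a model of $\MK$ we need a different construction. We first build a structure over each countable elementary submodel of $V$, where all of $\ZFC$ is at our disposal. We then use determinacy to assemble these structures into one over $V$.

\subsection{From countable structures to class structures}

Assume clopen determinacy. By global choice, fix $A\subseteq\ON$ such that $V=L[A]$ and $Z$ is elementary in $A$. Fix also a hereditarily countable parameter $r$.

A \emph{base} is a countable transitive model $\m=(M,{\in},\bar A)$ of $\ZFC+V{=}L[\bar A]$, in the language with $\bar A$, such that $r\in M$. If $X\prec(V,{\in},A)$ is countable and $r\in X$, then its collapse $\m_X$ is a base. We write $\bar a$ for the collapse of $a\in X$, and note that $\bar r=r$. \emph{Almost all $X$} means all such $X$ that are closed under some fixed class function $V^{<\om}\to V$. Using the truth predicate, we can enlarge any countable set to such an $X$.

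A \emph{recipe} is a definition over $H_{\om_1}$, from $r$, that assigns to each base $\m$ a structure $\N(\m)$ in a fixed finite language. We require $\N(\m)$ to contain $\m$ as a definable part and to have definable Skolem functions, both uniformly in $\m$.

Given a recipe, a formula $\phi$ and a set $a$, we define a game $G(\phi,a)$. Each move consists of a set and an integer. Let $x_0=r$ and $x_1=a$, let $x_2,x_3,\dots$ be the sets played, and put $X=\{x_n\mid n\in\om\}$. The integers played by Player $i$, for $i=1,2$, code the elementary diagram of a structure $N_i$ on $\om$, an element $\m_i$ of $N_i$, and a map $e_i:\om\to N_i$. The value $e_i(n)$ is not due until $x_n$ has been played. Player $i$ is \emph{legal} if:
\begin{itemize}
\item $(N_i,e_i(0))\equiv(H_{\om_1},{\in},r)$, and $N_i\models$ ``$\m_i$ is a base'';
\item $x_n\mapsto e_i(n)$ is an isomorphism from $(X,{\in},A\cap X)$ onto the structure given by $\m_i$;
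\item $N_i$ satisfies ``$\N(\m_i)\models\phi(e_i(1))$'' if $i=1$, and its negation if $i=2$.
\end{itemize}
Legality is $\Pi^0_2$, with a labelling elementary in $A$. We identify the wellfounded part of $N_i$ with its transitive collapse. When both players are legal and $X\prec(V,{\in},A)$, both $N_i$ are therefore $\om$-models, and $\m_1=\m_2=\m_X$.

A legal player is \emph{honest} if $N_i$ is isomorphic to an elementary submodel of $H_{\om_1}$. At most one player is honest, as they make opposite claims. A \emph{referee} is a condition on plays, with labellings elementary in $A$, that has the following property. Whenever both players are legal and $X\prec(V,{\in},A)$, the condition holds if I is honest and fails if II is honest.

Given a referee, we declare that I wins $G(\phi,a)$ iff I is legal and either II is illegal or the referee's condition holds.

\begin{Lemma}\label{lem:limit}
Let $\alpha\geq3$. Assume $\Gamma^+\DET$, and suppose the recipe has a $\Gamma^+$ referee. Let $D$ be the winner class of the family $\la G(\phi,a)\ra$. Then for almost all $X$,
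\begin{equation}\label{eq:D}
(\phi,a)\in D\iff\N(\m_X)\models\phi(\bar a)\qquad\text{for all $\phi$ and all }a\in X.
\end{equation}
Moreover, there is a class structure $\N_\infty$ such that:
\begin{enumerate}
\item[(a)] $\N_\infty$ and its satisfaction relation are elementary in $D$ and $A$;
\item[(b)] its base is $(V,{\in},A)$, every element is definable from a member of $V$, and $\N_\infty\models\phi(a)$ iff $(\phi,a)\in D$;
\item[(c)] every countable subset of $\N_\infty$ maps elementarily into some $\N(\m_X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The family is in $\Gamma^+$, so it has a solution. Let $X$ be closed under the strategies of this solution, taken as a single class function, and let $a\in X$. Suppose the winner of $G(\phi,a)$ is the player whose claim about $\N(\m_X)$ is false. Let the other player enumerate $X$, and play a copy of a countable $N\prec H_{\om_1}$ with $\m_X\in N$. The winning strategy plays only members of $X$, so the set enumerated in this run is exactly $X$. The other player is therefore honest, and wins. This contradiction proves \eqref{eq:D}.

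Let $\N_\infty$ consist of the Skolem terms $t(a)$, for $a\in V$. Equality and satisfaction are read from $D$, and representatives are chosen using the wellorder of $L[A]$. Any countably many terms have their parameters in an $X$ satisfying \eqref{eq:D}. Evaluating the terms in $\N(\m_X)$ verifies the Tarski conditions and (c). If $D$ says that $t(a)$ is in the base, then in such an $\N(\m_X)$ it equals $\bar c$ for some $c\in X$. So $D$ says $t(a)=c$. This gives (b).
\end{proof}

Each of our recipes will use a sequence of distinct sets $C_\delta$, whose indices we call \emph{stages}. In a legal play, $N_i$ has its own stages and its own sets $C^i_\delta$, and these sets will lie in the wellfounded part of $N_i$. A stage $\delta$ of $N_1$ \emph{matches} a stage $\delta'$ of $N_2$ if $C^1_\delta=C^2_{\delta'}$. Matches are unique. A stage $\gamma$ of $N_1$ is \emph{confirmed} if it has a match $\gamma'$, and every match of an earlier stage is below $\gamma'$. Notice:
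\begin{quote}
$(\dagger)$ If II is honest, then the confirmed stages are wellordered. So a stage of $N_1$ whose predecessors are all confirmed is standard.
\end{quote}

\subsection{Iterating theories until they repeat}

We now prove Theorem~\ref{thm:MK}. Let $r$ be a Borel code for $U$ in Case (1), and a sequence of codes for the $U_j$ in Case (2). Fix a base $\m=(M,{\in},\bar A)$. For $t\subseteq M$ and $p=(\phi,a)\in M$, the \emph{section} $(t)_p$ is $\{v\mid(\phi,(v,a))\in t\}$.

In Case (1), a \emph{family code} for $t$ is a pair $(p,q)$ such that $(t)_p$ and $(t)_q$ are labellings of $M^{<\om}$. It is \emph{proper} if the two resulting preimages of $U$ partition $M^\om$. In Case (2), a family code is a pair $(p,j)$ such that $(t)_p$ is a labelling, and every code is proper.

A code $c$ determines a family $\la G^c_v\ra_{v\in M}$ of games on $M$, using $(t)_p$ together with $U$ or $U_j$. Here all plays in $M^\om$ count, not only those in $M$. These games are determined, by Borel determinacy in $\ZFC$ \cite{Ma}. Let $O(t)\subseteq M$ record the proper codes $c$, and for each of them the $v$ such that I wins $G^c_v$.

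By recursion on $\gamma$, define
\begin{align*}
\B_\gamma&=\text{the two-sorted structure }\big(\m;\ (\gamma,<);\ \{(\delta,v)\mid\delta<\gamma,\ v\in C_\delta\}\big),\\
t_\gamma&=\{(\phi,a)\mid a\in M,\ \B_\gamma\models\phi(a)\},\\
C_\gamma&=(\{0\}\times t_\gamma)\cup(\{1\}\times O(t_\gamma)).
\end{align*}
Let $\zeta$ be least such that $t_\zeta=t_\beta$ for some $\beta<\zeta$. We have $\zeta<\om_1$, because $\B_\gamma\prec\B_{\om_1}$ for club many $\gamma<\om_1$. The stages are the ordinals below $\zeta$, and our recipe is $\N(\m)=\B_\beta$. Both sorts have definable wellorders, which give Skolem functions.

\begin{Lemma}\label{lem:CA}
Every subset of $M$ definable with parameters in $\B_\beta$ is a section of some $t_\delta$ with $\delta<\beta$.
\end{Lemma}

\begin{proof}
Suppose first that the set is defined by $\phi(\cdot,a)$ with $a\in M$. Since $t_\zeta=t_\beta$, this formula defines a section of $t_\beta$ in $\B_\zeta$. So $\B_\zeta$ satisfies ``the set defined by $\phi(\cdot,a)$ is a section of some $t_\delta$.'' Therefore $\B_\beta$ satisfies this too.

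Now suppose the lemma fails for some formula, some $a\in M$, and some tuple of parameters from the second sort. The lexicographically least such tuple is definable from $a$. This contradicts the first case.
\end{proof}

\begin{Lemma}\label{lem:referee}
This recipe has a $\Gamma^+$ referee, provided $\alpha\geq4$ in Case (1) and $\alpha\geq5$ in Case (2).
\end{Lemma}

\begin{proof}
Suppose both players are legal. Say that there is a \emph{dispute} at a stage $\gamma$ of $N_1$ if $t^1_\gamma=t^2_{\gamma'}=t$ for some stage $\gamma'$ of $N_2$, but the models compute $O(t)$ differently. There is at most one such $\gamma'$. To decide the dispute, take the first $\bar x_n$ on which the two versions of $O(t)$ differ, and let $c$ be the code it concerns.

If only one model regards $c$ as proper, the other model wins the dispute. Otherwise they disagree about who wins some $G^c_v$. Each model then contains a strategy that it believes to be winning for the side it backs. Take the first such strategy in each model, and play them against each other. In Case (2), $N_1$ wins the dispute iff its side wins this run. In Case (1), with $c=(p,q)$, we use the labelling $(t)_p$ if $N_1$ backs I, and $(t)_q$ if it backs II. Then $N_1$ wins the dispute iff the resulting sequence of labels is in $U$.

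An honest model wins every dispute. Both models evaluate our Borel codes correctly at their own reals, since they are $\om$-models and $r$ is standard. So a model that calls $c$ improper contains a genuine witness, and an honest model agrees with it. If both call $c$ proper, then it is proper, and the honest model's strategy really is winning.

The referee's condition is that one of the following holds:
\begin{enumerate}
\item[(i)] Every stage of $N_1$ is confirmed.
\item[(ii)] $N_1$ has a least unconfirmed stage $\gamma$, and either there is no dispute at $\gamma$, or $N_1$ wins it.
\end{enumerate}
If I is honest, this clearly holds.

Suppose II is honest. If $\gamma$ is a standard stage of $N_1$ and $C^1_\delta=C_\delta$ for all $\delta<\gamma$, then $t^1_\delta=t_\delta$ for all $\delta\leq\gamma$. These theories are distinct, so $\gamma<\zeta$. There are now two possibilities.

First, suppose there is a least standard stage $\gamma$ of $N_1$ with $C^1_\gamma\neq C_\gamma$. All earlier stages are confirmed. At $\gamma$, the theory is correct and the value of $O$ is wrong. So $\gamma$ has no match, and there is a dispute at $\gamma$, which $N_2$ wins. Thus (i) and (ii) fail.

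Second, suppose all standard stages of $N_1$ are computed correctly, and hence are confirmed. By $(\dagger)$, there is no least unconfirmed stage, so (ii) fails. If (i) held, all stages of $N_1$ would be standard. Then $N_1$ would compute $\zeta$, $\beta$ and $\N(\m_X)$ correctly, and the opposite claims of the two players would both be true. So (i) fails as well.

It remains to count quantifiers. The players give full elementary diagrams, so each statement about one $N_i$ is clopen. Equality of a subset of $M$ in $N_1$ with one in $N_2$ is $\Pi^0_1$, as it can be tested through $e_1$ and $e_2$. Being confirmed is thus the conjunction of a $\Sigma^0_2$ and a $\Pi^0_2$ condition. So both (i) and ``$\gamma$ is the least unconfirmed stage'' are $\Pi^0_3$. The existence of a dispute at $\gamma$ is $\Sigma^0_2$. Given $\gamma$ and $\gamma'$, a finite search in the diagrams finds $n$, $c$, $v$, the two strategies, and each label of the run. In Case (1), the referee is therefore $\Sigma^0_\alpha$ for $\alpha\geq4$.

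In Case (2), split the legal plays according to whether (i) holds, whether there is a least unconfirmed stage, and the values of $\gamma,\gamma',n,j$ when these are defined. This gives countably many $\Delta^0_5$ pieces, on each of which the verdict is $\Lambda_\alpha$. So the referee is $\Delta^0_\alpha$ for $\alpha\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MK}]
Obtain $D$ and $\N_\infty$ from Lemmas~\ref{lem:limit} and~\ref{lem:referee}. Let $\M$ consist of the subclasses of $V$ definable with parameters in $\N_\infty$. It contains $A$, $Z$ and a global wellorder, and it has a code elementary in $D$ and $A$.

Each instance of Lemma~\ref{lem:CA} holds in $\N_\infty$. So the members of $\M$ are exactly the sections of the $t_\delta$ of $\N_\infty$. Quantification over $\M$ is therefore expressible in $\N_\infty$, which gives full comprehension. Thus $\M\models\MK$.

Consider a family that is $\Gamma^-$ in $\M$, and fix a solution with winner class $W$. Present the family by two labellings for $U$ in Case (1), or by one labelling for some $U_j$ in Case (2). These are definable in $\N_\infty$ from some $a\in V$. By Lemma~\ref{lem:CA}, applied to their join, they are sections of a single $t_\delta$. In $\N_\infty$, take the least such $\delta$ and the least corresponding code $c$. Let $W'\in\M$ be the class of $v$ such that $C_\delta$ records that I wins $G^c_v$.

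Given $v$, take an $X$ that contains $a$ and $v$, satisfies \eqref{eq:D}, and is closed under the strategies of the solution. In $\N(\m_X)$, the same definitions give the collapses of our labellings restricted to $X$. Since $X^\om\subseteq V^\om$, the corresponding code is proper, and our strategies restrict to winning strategies in the games on $X$. So $\N(\m_X)$ records a win for I at $\bar v$ iff $v\in W$. By \eqref{eq:D}, $W=W'\in\M$. Lemma~\ref{lem:criterion} now gives $\M\models\Gamma^-\DET$.

Finally, the family $\la G(\phi,a)\ra$ is $\Gamma^+$ in $\M$. If $\M$ satisfied $\Gamma^+\DET$, then Theorem~\ref{thm:solution} would give $D\in\M$, and $\M$ would contain its own code.
\end{proof}

\begin{Corollary}\label{cor:shrink}
Every model of $\NBG+\Delta^0_\alpha\DET$ has a submodel with the same sets satisfying $\NBG+\Delta^0_\alpha\DET+\neg\Sigma^0_\alpha\DET$. For $\alpha\geq4$, the same holds with $\MK$ in place of $\NBG$.
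\end{Corollary}

\begin{proof}
If $\Sigma^0_\alpha\DET$ fails in the model, take the model itself. Otherwise apply Theorem~\ref{thm:main} or Theorem~\ref{thm:MK} inside it.
\end{proof}

\section{On the strength of full Borel class determinacy}\label{sec:conj}

We read the conjecture of \cite{Ha} in the natural way. A code for $L_\Theta[A]$ is a wellfounded class structure, with a satisfaction relation, whose ordinals properly extend $\ON$ and which satisfies $V=L[A]$.

Fix a countable limit ordinal $\alpha$, and let $r=\alpha$. Given a base $\m=(M,{\in},\bar A)$, let $\kappa=\ON\cap M$. Write $J_\gamma$ for $J_\gamma[\bar A]$, so that $J_\kappa=M$. Put $R_0=M$ and $R_{\xi+1}=\mathcal P(R_\xi)$, taking unions at limits. Define
\[
C_\delta=J_{\kappa+\delta}\cap R_{\alpha+1},
\]
and let $\beta$ be least with $C_{\beta+1}=C_\beta$. Such a $\beta$ exists because the sets $C_\delta$ increase within the fixed set $R_{\alpha+1}$. It is countable, as we see by collapsing a countable elementary submodel of a large $H_\theta$. Also $\beta>0$, since $M\in C_1\setminus C_0$.

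The stages are now the ordinals $\delta\leq\beta$, and the recipe is $\N(\m)=(J_{\kappa+\beta},{\in},\bar A,M)$. The following is a version of the gap analysis of Boolos and Putnam \cite{BP} and of Marek and Srebrny \cite{MS}. We use the basic properties of the $J$- and $S$-hierarchies from \cite{Je}.

\begin{Lemma}\label{lem:gap}
$N=J_{\kappa+\beta}$ satisfies $\ZFC^-+{}$``$R_\alpha$ exists.''
\end{Lemma}

\begin{proof}
Let $Q=R_\alpha\cap N$. This set is transitive and closed under pairs. By the choice of $\beta$:
\begin{quote}
$(*)$ Every subset of $Q$ definable over $N$ belongs to $N$.
\end{quote}
By induction on $\xi\leq\alpha$, both $R_\xi\cap N$ and $\la R_\eta\cap N\ra_{\eta<\xi}$ belong to $N$. At successors, $R_{\xi+1}\cap N$ is definable from $R_\xi\cap N$. At limits, the sequence is definable as the union of the shorter solutions of its recursion, and it is a subset of $Q$. In both cases $(*)$ applies. Thus $Q\in N$, and $Q$ is the $R_\alpha$ of $N$.

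We claim that every member of $N$ is contained in the range of a map in $N$ whose domain is a subset of $Q$. Let $\gamma=\kappa+\delta$ with $\delta<\beta$, and take an $\in$-minimal $u\in C_{\delta+1}\setminus C_\delta$. Then $u\subseteq Q\cap J_\gamma$, so $u$ is $\Sigma_n$-definable over $J_\gamma$ from some parameter $p$.

By Condensation, the $\Sigma_n$ hull of $(Q\cap J_\gamma)\cup\{p\}$ collapses to a level over which $u$ is definable. That level must be $J_\gamma$. So $J_\gamma$ is the $\Sigma_n$ hull of $Q\cap J_\gamma$ together with the collapse of $p$. The evaluation of $\Sigma_n$ Skolem terms is definable over $J_\gamma$, and hence belongs to $N$. Restricting it to $Q$ gives a map onto $J_\gamma$. Each member of $J_{\gamma+1}$ is covered by finitely many rudimentary images of $J_\gamma\cup\{J_\gamma\}$. The claim follows.

Separation and the wellordering principle follow from the claim and $(*)$. Suppose Collection fails. By the claim, there is a definable map $q\mapsto S_q$ from a subset of $Q$ cofinally into the $S$-hierarchy of $N$. Let $f_q$ be the least map in $N$ from a subset of $Q$ whose range contains $S_q$. Then $h(\la q,q'\ra)=f_q(q')$ is a definable map from a subset of $Q$ onto $N$. The set $\{q\in\operatorname{dom}h\mid q\notin h(q)\}$ contradicts $(*)$. The remaining axioms hold in every such level.
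\end{proof}

\begin{Lemma}\label{lem:Borelref}
This recipe has a Borel referee.
\end{Lemma}

\begin{proof}
For $u\in N_1$ and $v\in N_2$, put $u\approx_0v$ if $u=e_1(n)$ and $v=e_2(n)$ for some $n$. For $\xi>0$, put $u\approx_\xi v$ if $u\approx_0v$, or if each element of either is related to an element of the other by some $\approx_\eta$ with $\eta<\xi$. For countable $\xi$ this is a Borel condition on the play.

As $\alpha$ is standard in $N_i$, the members of $R_{\alpha+2}$ in the sense of $N_i$ lie in its wellfounded part. On them, $\approx_{\alpha+2}$ is true equality, by induction. So matching and confirmation are Borel.

Let the referee's condition be that either all stages of $N_1$ are confirmed, or there is a least unconfirmed one. This holds if I is honest.

Suppose II is honest. The $J$-hierarchy is absolute at standard ordinals. So the standard stages of $N_1$ are true stages, and they are confirmed. By $(\dagger)$, there is no least unconfirmed stage. If all stages were confirmed, the last stage of $N_1$ would be standard, and hence equal to $\beta$. Then $N_1$ would compute $\N(\m_X)$ correctly, which contradicts the players' opposite claims.
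\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Assume Borel class determinacy. We may increase $\alpha$ to a limit ordinal. Suppose first that $A\subseteq\ON$ and $V=L[A]$. By Lemma~\ref{lem:Borelref}, we can apply Lemma~\ref{lem:limit} at a sufficiently high Borel level to obtain $\N_\infty$.

This structure is wellfounded, by Lemma~\ref{lem:limit}(c). It contains $V$ as a transitive element. By Lemma~\ref{lem:gap}, it satisfies $\ZF^-+V{=}L[A]$, and the $\alpha$th iterated power set of $V$ exists in it. A member of $\N_\infty$ that is a bounded subset of $V$ determines a subclass of a set, and so belongs to $V$. Thus $V$ is the $V_{\ON}$ of $\N_\infty$, and $V_{\ON+\alpha}$ exists there.

For an arbitrary class $A$, build $\N_\infty$ from some $A'\subseteq\ON$ such that $V=L[A']$ and $A$ is elementary in $A'$. Then take the inner model $L[A]$ of $\N_\infty$. It satisfies $\ZF^-$. By Separation and Collection in $\N_\infty$, its $V_{\ON+\alpha}$ is contained in one of its levels, and so exists in it.

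For the converse we use Martin's theorem \cite{Ma}, with the usual count of the power sets in its proof (see \cite{MaBook}). For each countable $\eta$ there is a countable $\alpha$, depending only on $\eta$, such that in $\ZFC^-$ the existence of $V_{\kappa+\alpha}$ implies the determinacy of all $\Sigma^0_\eta$ games on $V_\kappa$.

Given a $\Sigma^0_\eta$ class game, choose $A\subseteq\ON$ so that $V=L[A]$ and the labelling is elementary in $A$. The model $L_\Theta[A]$ for this $\alpha$ contains $V=V_{\ON}$ and the labelling as elements. So it contains a strategy that it believes to be winning. This strategy is a subclass of $V$, and so is a class. Every play belongs to $V$, and hence to the model. The strategy is therefore winning.
\end{proof}

\begin{Remark}
We have not decided whether part (2) of Theorem~\ref{thm:MK} holds for $\alpha=4$. Nor do we know for which non-self-dual Borel Wadge classes determinacy is strictly stronger than determinacy for the corresponding ambiguous class. Our proof relies on scales, which not all such classes have.
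\end{Remark}

\end{document}
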